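# The shape curve determines a three-body motion of zero angular momentum: a proof by the chain rule

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hsiang and Straume proved that a three-body motion with zero angular momentum is determined, up to rotation, scaling and time translation, by its unparametrized shape curve, unless that curve lies on a great circle. Two numbers and a direction at one regular point already suffice. We derive both statements from one chain-rule identity, without reduced equations, power series or the energy integral. We also prove their monotonicity theorem by plane geometry.

## 1. Statements and previous work

### Setting

Fix masses $m_1,m_2,m_3>0$ and put
$$E=\Big\{q\in\mathbb C^3:\sum m_jq_j=0\Big\},\qquad \langle q,p\rangle=\operatorname{Re}\sum m_jq_j\bar p_j,\qquad U=\sum_{j<k}\frac{m_jm_k}{r_{jk}},$$
where $r_{jk}=|q_j-q_k|$. The force $F=\nabla U$ satisfies $F(cq)=c|c|^{-3}F(q)$ for $c\in\mathbb C^*$.

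A *motion* is a collision-free solution of $\ddot q=F(q)$, on its maximal interval, whose angular momentum $\langle\dot q,iq\rangle$ is zero. Motions are real analytic. As in [HS1] we work in the plane, since spatial solutions with zero angular momentum are planar.

Two motions are *similar* if
$$Q(t)=c\,q\big(|c|^{-3/2}t+t_0\big)\qquad\text{for some }c\in\mathbb C^*,\ t_0\in\mathbb R. \tag{1}$$
In [HS1] this is called equality up to congruence and canonical reparametrization.

The *shape* of $q$ is its class $[q]$ in the complex projective line $P(E)$. With the quotient metric from the unit sphere of $E$, this is a round sphere of radius $1/2$. The function $U^*=|q|\,U(q)$ is defined on it. A motion is *exceptional* if its shape curve lies on a great circle; this includes constant shape.

Let $\sigma$, $\nu$ and $\kappa$ be the arc length, unit normal and geodesic curvature of a non-exceptional shape curve. Its *Siegel function* is
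$$\mathfrak S=\partial_\nu U^*/\kappa ,$$
extended by taking limits. A point of the curve is *regular* if $0<\mathfrak S<\infty$ there. The *Siegel numbers* at that point are $\mathfrak S_0=\mathfrak S$ and $\mathfrak S_1=d\mathfrak S/d\sigma$. (In [HS1] the sphere is rescaled to radius 1, which preserves $\mathfrak S_0$ and halves $\mathfrak S_1$.)

### The theorems

The main theorem of [HS1] is the unique parametrization theorem, numbered 4.6 there.

**Theorem 1.** *Let $q$ and $Q$ be non-exceptional motions.*

*(a) Suppose their shape curves share an oriented arc: $[Q(t)]=[q(s(t))]$ for an increasing homeomorphism $s$ between two open time intervals. Then $s$ is affine, and $q$ and $Q$ are similar.*

*(b) Suppose their shape curves have a common regular point with the same direction and the same $\mathfrak S_0,\mathfrak S_1$. Then $q$ and $Q$ are similar.*

The similarity (1) divides the energy $h$ by $|c|$. So at a given energy $h\ne0$ the shape curve determines the motion up to rotation and time translation. At $h=0$ the scale is also free.

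Non-exceptionality is the standing assumption of [HS1, §3.4.4], and it is necessary. Collinear motions started at one configuration with velocities $\varepsilon v$ and $v/\varepsilon$ trace the same initial arc, but for small $\varepsilon$ their energies have opposite signs.

For the second theorem, let $\Delta$ be the signed area of the triangle and put
$$N=r_{12}^2+r_{23}^2+r_{31}^2,\qquad z=4\sqrt3\,\Delta/N .$$

**Theorem 2.** *Along a motion that is neither always collinear nor equilateral homothetic, $z\ddot z<0$ whenever $\dot z=0$.*

The function $z$ is the sine of the mass-modified latitude of [HS1], so this gives their monotonicity theorem, numbered 5.8 there (see §3).

### Previous proofs

The proof of Theorem 1 in [HS1, §§3–4] derives the reduced equations in spherical coordinates and computes curvatures of cone surfaces. It then expands the solution in power series and eliminates among eight Taylor coefficients, using the energy integral and treating $h=0$ separately. The sequel [HS2] shortens the curvature computation but keeps the power series. Both [HS2] and [HS3] also treat nonzero angular momentum.

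The shortest earlier route I know is implicit in the work of Koslowski, Naranjo and Vassallo [KNV, §3]. They separate size from shape by a canonical transformation and rewrite Hamilton's equations in arc length and scale-invariant variables. Their equations (30)–(32) contain the relations (4) below.

Theorem 2 is due to Montgomery [M], who deduces it from a differential equation for $z$. His proof uses the reduced Euler–Lagrange equations, the conformal factor between the shape metrics of different masses, and convexity of $U$ along a pencil of circles. The proof in [HS1, §5] analyses $\nabla U^*$ along that pencil. Related arguments appear in [F], [MMV] and [T].

### What is new

The theorems and the relations (4) are known. The contribution is the proofs.

* For Theorem 1(a) we compare the two motions directly in $E$, instead of reconstructing either from its shape curve. Two coefficients of one identity give the result, and the Siegel function never appears. The same two coefficients give (b), including at inflection points. The identity is a computation of the kind used in Appell's projective dynamics, as developed by Albouy [A1, A2].
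* For Theorem 2 we keep Montgomery's function $z$ and his division into a force term and a velocity term. The first gets its sign from the law of cosines, applied to one attracting body at a time. The second gets its sign from a real eigenvalue. That zero angular momentum forces real eigenvalues was shown by a matrix computation in [T]; here it takes two sentences.

No result of these papers is assumed. Section 4, which the two proofs do not use, identifies the exceptional motions.

## 2. Proof of Theorem 1

### The identity

**Lemma.** *Let $Q(t)=\lambda(s)\,x(s)$ solve $\ddot Q=F(Q)$, where $s=s(t)$, $\dot s>0$, $\lambda>0$, and all functions are smooth. Put $S=\lambda^3\dot s^2$ and write $'=d/ds$. Then*
$$F(x)\equiv S\,x''+\tfrac12\Big(S'+S\,\frac{\lambda'}{\lambda}\Big)x'\pmod{\mathbb R x}. \tag{2}$$

*Proof.* With $a=\dot s$, the chain rule gives
$$\ddot Q=a^2\lambda\,x''+(aa'\lambda+2a^2\lambda')\,x'+a(a\lambda')'\,x .$$
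Multiply by $\lambda^2$ and use $\lambda^2F(\lambda x)=F(x)$. ∎

### The hypothesis in linear terms

For a motion $q$, put $\rho=|q|$ and $x=q/\rho$. Then $\dot x$ is orthogonal to $x$ and $ix$. So $x$ is a horizontal lift of the shape curve, and $\dot\sigma=|\dot x|$.

Where $\dot\sigma\neq0$, use $\sigma$ as the parameter. Then $x,ix,x',ix'$ is an orthonormal basis of $E$. Differentiating $\langle x',x\rangle=\langle x',ix\rangle=0$ and $|x'|=1$ gives
$$x''=-x+\kappa\, ix'. \tag{3}$$
Here $ix'$ is the lift of $\nu$. Its coefficient is $\kappa$ because a Riemannian submersion carries the covariant acceleration of a horizontal curve to that of its image.

Call a time *generic* if $q,\dot q,\ddot q$ are linearly independent over $\mathbb R$. By (3), this means $\dot\sigma\ne0$ and $\kappa\neq0$. For a non-exceptional motion, the non-generic times are isolated. Otherwise the analytic Gram determinant of $q,\dot q,\ddot q$ would vanish identically. The shape curve would then be a point or contain a geodesic arc, and by analyticity it would lie on a great circle.

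### Proof of (a)

Write $Q(t)=\lambda(s)q(s)$, with $s=s(t)$ and $\lambda$ continuous and $\mathbb C^*$-valued. Remove the isolated times that are non-generic for either motion. On each remaining interval both shape curves are immersions, so $s$ and $\lambda$ are smooth and $\dot s>0$. Since both angular momenta vanish,
$$0=\langle\dot Q,iQ\rangle=\dot s\,|q|^2\operatorname{Im}(\bar\lambda\lambda').$$
Thus $\arg\lambda$ is constant on the interval, and after rotating $Q$ we may take $\lambda>0$ there.

Apply (2) with $x=q$. Its left side is $F(q)=q''$, and $q,q',q''$ are independent. **The coefficient of $q''$ gives $S=1$. The coefficient of $q'$ then gives $\lambda'=0$.**

So $\lambda$ is constant and $\dot s=|\lambda|^{-3/2}$ on each interval, and by continuity across the removed times. This is (1). It extends to the whole motion by uniqueness for Newton's equation. ∎

### Proof of (b)

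Apply (2) to $q=\rho x$ with $s=\sigma$, so that $S=\rho^3\dot\sigma^2$. Take inner products with $ix'$ and $x'$, using (3):
$$\partial_\nu U^*=S\kappa,\qquad 2(U^*)'=S'+S\,\rho'/\rho . \tag{4}$$
These relations hold wherever $\dot\sigma\ne0$.

The first gives $\mathfrak S=\rho^3|\dot x|^2$ at generic times, hence at all times by continuity. So the regular points are exactly those with $\dot\sigma\neq0$. At such a point, the second relation gives
$$\dot q=\dot\sigma\,(\rho x'+\rho'x)=\sqrt{\frac{\mathfrak S_0}{\rho}}\,\Big(x'+\frac{2(U^*)'-\mathfrak S_1}{\mathfrak S_0}\,x\Big). \tag{5}$$

Replace $Q$ by a similar motion so that it reaches the given shape at the same time and with the same configuration as $q$. The common direction determines its horizontal lift $x'$ and the number $(U^*)'$. By (5) the two velocities agree, so the motions coincide. ∎

This completes the proof of Theorem 1.

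### Remarks

1. Substituting (5) into $h=\frac12|\dot q|^2-U$ gives
$$h\rho=\frac{\mathfrak S}{2}+\frac{\big(2(U^*)'-\mathfrak S'\big)^2}{2\mathfrak S}-U^* .$$
So the shape curve determines the sign of $h$, which is [HS1, Theorem 4.7]. For a given $h\neq0$, this formula gives the size explicitly, and $dt=\sqrt{\rho^3/\mathfrak S}\,d\sigma$ gives the time.

2. Where $\kappa\ne0$, differentiating $\partial_\nu U^*/\kappa$ expresses $\mathfrak S_0,\mathfrak S_1$ through the point, the direction, $\kappa$ and $\kappa'$. So $(\kappa,\kappa')$ may replace the Siegel numbers there, as in [HS1].

3. The comparison of coefficients in (a) uses only homogeneity. Let $F$ be any smooth field on an open cone in a real vector space, with $F(\lambda x)=\lambda^{-k}F(x)$. Then (2) holds with $S=\lambda^{k+1}\dot s^2$ and with $\frac12\big(S'+(3-k)S\lambda'/\lambda\big)$ as the coefficient of $x'$. For $k\ne3$, a solution with $q,\dot q,\ddot q$ independent is therefore determined, up to scaling and time translation, by its oriented curve of rays. No potential or metric is needed. The excluded case $k=3$ is that of projective dynamics [A2].

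## 3. Proof of Theorem 2

Fix a time at which $\dot z=0$, and let $z_0$ be the value of $z$ then.

Suppose first that $z_0=0$. Rotate so that $q$ is real, and let $w=\operatorname{Im}\dot q$. Both vectors lie in the plane $E\cap\mathbb R^3$. The condition $\dot\Delta=0$ says that $w$ is parallel to $q$, and zero angular momentum says that $w\perp q$. Hence $w=0$ and the motion stays on the real line, which is excluded.

By reflection we may now assume $z_0>0$. Regard $z$ as a translation-invariant function of $q\in\mathbb C^3$. Then
$$\ddot z=dz(\ddot q)+d^2z(\dot q,\dot q).$$
We show that both terms are nonpositive.

**The force term.** Let $b=r_{12}$, $c=r_{13}$, and let $\alpha$ be the angle at body 1. By the law of cosines,
$$z=\frac{\sqrt3\,\sin\alpha}{b/c+c/b-\cos\alpha}.$$
Write $\ddot q=f_1+f_2+f_3$, where $f_j$ is the acceleration caused by body $j$. For example,
$$f_1=-m_1\Big(0,\ \frac{q_2-q_1}{b^3},\ \frac{q_3-q_1}{c^3}\Big).$$
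Moving along $f_1$ keeps $\alpha$ fixed and changes $\log b$ and $\log c$ at the rates $-m_1b^{-3}$ and $-m_1c^{-3}$. So $b/c+c/b$ changes at the rate
$$m_1\Big(\frac bc-\frac cb\Big)\Big(\frac1{c^3}-\frac1{b^3}\Big)\ge0 .$$
Thus $dz(f_1)\le0$, with equality only if $b=c$. Summing over the three bodies gives $dz(\ddot q)\le0$, with equality only for an equilateral triangle.

**The velocity term.** The triangle is nondegenerate and its centre of mass is fixed at $0$. So there is a real linear map $G$ of the plane with $\dot q_j=Gq_j$ for all $j$.

If $G$ had no real eigenvector, $\det(v,Gv)$ would have one strict sign for all $v\ne0$. The angular momentum $\sum m_j\det(q_j,Gq_j)$ would then be nonzero. So $G$ has a real eigenvalue $e$. The triangle $p=\dot q-eq$ lies in the image of the singular map $G-e$, and therefore $\Delta(p)=0$.

Consider the quadratic form
$$\Phi=4\sqrt3\,\Delta-z_0N=N\,(z-z_0).$$
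Since $z=z_0$ and $\dot z=0$, we have $\Phi(q)=0$, and the polar form satisfies $\Phi(q,\dot q)=0$. Hence $\Phi(\dot q)=\Phi(p)$, and
$$N(q)\,d^2z(\dot q,\dot q)=2\Phi(\dot q)=2\Phi(p)=-2z_0N(p)\le0 .$$
Equality holds only if $p=0$.

If both terms vanish, the triangle is equilateral and $\dot q=eq$. Since $F(q)$ is then a real multiple of $q$, the motion is equilateral homothetic, which is excluded. So $\ddot z<0$. ∎

**Translation into latitude.** The mass-modified latitude $\ell$ of [HS1] is the latitude after a Möbius map that sends the equilateral shapes to the poles and preserves the equator of collinear shapes.

With $\omega=e^{2\pi i/3}$, take the linear coordinates
$$u=q_1+\omega q_2+\omega^2q_3,\qquad v=q_1+\omega^2q_2+\omega q_3$$
on $E$. Expanding gives $|u|^2+|v|^2=N$ and $|v|^2-|u|^2=4\sqrt3\,\Delta$. So $\zeta=u/v$ is $0$ or $\infty$ at the equilateral shapes and has modulus 1 at the collinear ones. It is therefore such a Möbius map, written in a stereographic coordinate, and
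$$\sin\ell=\frac{1-|\zeta|^2}{1+|\zeta|^2}=z .$$

At a critical point of $\ell(t)$, at a cusp of the shape curve, or at a passage through a pole, we have $\dot z=0$. By Theorem 2, each such point is a strict local maximum of $\ell$ in the northern hemisphere or a strict local minimum in the southern one. Between two consecutive such points, $\ell$ is strictly monotone and vanishes exactly once. This is [HS1, Theorem 5.8].

## 4. Supplement: the exceptional motions

The following is stated without proof in [HS1, Remark 3.13]. It makes the hypothesis of Theorem 1 explicit.

**Proposition 3.** *A motion is exceptional if and only if it has constant shape, or is always collinear, or, after relabelling, has $m_1=m_2$ and $r_{13}\equiv r_{23}$.*

*Proof.* Rescale $P(E)$ to the unit sphere in $\mathbb R^3$. For $\{j,k,l\}=\{1,2,3\}$, let $b_l$ be the shape with $q_j=q_k$. The linear form $q_j-q_k$ has squared norm $1/m_j+1/m_k$ on $E$. So a configuration of unit size and shape $p$ satisfies
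$$r_{jk}^2=\tfrac12\Big(\frac1{m_j}+\frac1{m_k}\Big)(1-p\cdot b_l).$$
Consequently
$$U^*=\sum_l c_l\,(1-p\cdot b_l)^{-1/2},\qquad c_l=\Big(\frac{2m_j^3m_k^3}{m_j+m_k}\Big)^{1/2}.$$
The collinear shapes form the equator. If $m_1=m_2$, the shapes with $r_{13}=r_{23}$ form the great circle $p\cdot b_1=p\cdot b_2$. So the listed motions are exceptional.

Conversely, let a nonconstant shape curve lie on the great circle with unit normal $n$ and angular coordinate $\theta$. The first relation in (4) holds for every motion, so $\partial_\nu U^*=0$ on an arc. That is,
$$\sum_l c_l\,(n\cdot b_l)\,\big(1-e_l\cos(\theta-\theta_l)\big)^{-3/2}=0,$$
where $(e_l,\theta_l)$ are the polar coordinates of the projection of $b_l$ to $n^\perp$.

Discard the terms with $n\cdot b_l=0$. The others have $e_l<1$. If $e_l=0$, the function of $\theta$ is constant. If $0<e_l<1$, its analytic continuation blows up exactly at $\theta_l\pm i\operatorname{arcosh}(1/e_l)$ modulo $2\pi$, and these points determine the projection. Functions belonging to distinct projections are therefore linearly independent.

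Hence each $b_l$ off the circle must be cancelled by another collision point with the same projection. That point is its mirror image, and the two constants $c_l$ are equal.

If all three $b_l$ lie on the circle, it is the equator and the motion is collinear. Otherwise we may assume that $b_1,b_2$ are mirror images and $c_1=c_2$. Since $m^3/(m+m_3)$ increases strictly with $m$, we get $m_1=m_2$. Finally $p\cdot b_1=p\cdot b_2$ on the circle, so $r_{13}=r_{23}$. ∎
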